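# Odd anharmonic oscillators: simple spectrum in the cut plane, the Stieltjes property, and the limits of Padé summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grecchi and Martinez proved that the eigenvalues of $-d^2/dx^2+x^2+i\sqrt\beta\,x^3$ are simple and holomorphic for $|\arg\beta|<\pi$, and that they are the Padé sums of their perturbation series. We prove simplicity, holomorphy and the Stieltjes representation with $x^3$ replaced by $x^m$, for every odd $m\ge3$. In particular, the spectrum is real for all $\beta>0$. The Padé approximants always converge and enclose the eigenvalue, but they converge to it only when $m=3$. We also prove two results that are new even for the cubic oscillator: the $m$-th power of each eigenvalue is a complete Bernstein function, and the sector $|\arg\beta|\le\pi$ cannot be enlarged.

## 1. Introduction

Let $m\ge3$ be odd. For $\beta\ne0$ with $|\arg\beta|<\pi$, consider on $L^2(\mathbb R)$ the operator
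$$H(\beta)=-\frac{d^2}{dx^2}+x^2+i\sqrt\beta\,x^m,\qquad \mathcal D=\{u\in H^2(\mathbb R):x^mu\in L^2(\mathbb R)\}.$$

### Known results

**Weak coupling.** Caliceti, Graffi and Maioli [CGM] (see also [C]) proved the following facts, which we shall use. The operator $H(\beta)$ has compact resolvent, and it tends to the harmonic oscillator in the norm resolvent sense as $\beta\downarrow0$. The eigenvalue near $2n+1$ has the Rayleigh–Schrödinger expansion
$$E_n(\beta)\sim 2n+1+\sum_{j\ge1}e_{n,j}\beta^j\qquad(\beta\downarrow0).\tag{1}$$
For $|\beta|$ below a bound depending on $n$, this eigenvalue has a bounded analytic continuation to a sector containing $|\arg\beta|\le\pi$.

**The cubic case.** For $m=3$ and $\beta>0$, Shin [Sh1] proved that the spectrum is real, building on Dorey, Dunning and Tateo [DDT]. Grecchi and Martinez [GM] proved simplicity, holomorphy, the Stieltjes property and Padé summability in the whole cut plane. Branch points are known to occur on the rays $\arg\beta=\pm5\pi/4$, which correspond to the potential $i(x^3+ax)$ with $a<0$ [EG, GiG]. Other branch points were studied numerically and semiclassically in [A, DT].

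**Higher degree.** For $m\ge5$ and $\beta>0$, all but finitely many eigenvalues are real [Sh3]. The reality theorem of [Sh1] does not apply, because its boundary conditions are those of $L^2(\mathbb R)$ only when $m=3$. For the homogeneous operator $-d^2/dx^2+ix^m$, which is the limit $\beta=\infty$, Shin [Sh2] proved that the spectrum is real, and Ramond [R] recently proved that it is algebraically simple. To my knowledge, neither reality nor simplicity of the whole spectrum of $H(\beta)$, for all $\beta>0$, was known for any $m\ge5$.

### New results

We regard $\beta$ as a point of the Riemann surface of the logarithm.

**Theorem 1.** *Let $m\ge3$ be odd.*

*(a) There are functions $E_0,E_1,\dots$, each holomorphic in a neighbourhood of the closed sector $|\arg\beta|\le\pi$, and pairwise distinct at every point of that sector, such that*
$$\operatorname{spec}H(\beta)=\{E_n(\beta):n\ge0\}\qquad(|\arg\beta|<\pi).$$
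*All these eigenvalues are algebraically simple. For $\beta>0$ we have $0<E_0(\beta)<E_1(\beta)<\cdots$, and $E_n$ has the expansion (1).*

*(b) We have $E_n(\bar\beta)=\overline{E_n(\beta)}$ and*
$$0\le\arg E_n(\beta)\le\frac{\arg\beta}{m}\qquad(0\le\arg\beta\le\pi).$$
*Hence $E_n^p$ is a complete Bernstein function for $0<p\le m$.*

*(c) The function $\rho_n(t)=\pi^{-1}\operatorname{Im}E_n(e^{i\pi}/t)$ is positive and real-analytic on $(0,\infty)$. For $|\arg\beta|<\pi$ and $j\ge0$,*
$$E_n(\beta)=2n+1+\beta\int_0^\infty\frac{\rho_n(t)\,dt}{1+\beta t},\qquad \int_0^\infty t^j\rho_n(t)\,dt=(-1)^je_{n,j+1}.\tag{2}$$

Put $F_n(\beta)=(E_n(\beta)-2n-1)/\beta$. Let $[M'/M]$ denote the Padé approximants of its series $\sum_{j\ge0}e_{n,j+1}\beta^j$.

**Theorem 2.** *For every odd $m\ge3$ and every $n$, the sequences $[M-1/M]$ and $[M/M]$ converge in the cut plane, and*
$$[M-1/M](\beta)\le F_n(\beta)\le[M/M](\beta)\qquad(\beta>0).$$
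*If $m=3$, both limits equal $F_n$. If $m\ge5$, the Stieltjes moment problem in (2) is indeterminate, the two limits are different functions, and neither is $F_n$.*

**Theorem 3.** *Let $m\ge3$ be odd and let $\varepsilon>0$. Only finitely many $E_n$ extend holomorphically to $|\arg\beta|<\pi+\varepsilon$. The continuation of each of the others within this sector meets an algebraic branch point with $\pi<|\arg\beta|<\pi+\varepsilon$.*

For $m=3$, Theorem 1(a), (c) and Theorem 2 are the results of [GM]. They are new for $m\ge5$. Theorem 1(b) and Theorem 3 are, to my knowledge, new for all $m$, including $m=3$. The negative part of Theorem 2 is an analogue of a theorem of Graffi and Grecchi on the $x^8$ oscillator [GG].

### Method

As in Loeffel–Martin [LM] and in [GM], we exclude level crossings by attaching a locally constant integer to each eigenvalue. In [GM] this integer is the number of zeros of the eigenfunction in the lower half-plane. For $m\ge5$ that half-plane contains rays along which zeros can accumulate, so a different integer is needed.

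We use a logarithm of a cross-ratio of solutions. For the homogeneous potential, the monotonicity of the phase of such a cross-ratio is Ramond's argument [R], which extends work of Trinh [T]. Our main task is to define the logarithm globally in the presence of a complex harmonic term. This is done in Proposition 6, using a reference sector next to the negative imaginary axis.

## 2. Notation and quoted results

Put $N=m+2$, $L=(m+1)/2$ and $\gamma=N/(2m)\in(\frac12,1)$. The substitution
$$u(x)=\psi(\beta^{1/(2N)}x),\qquad\alpha=\beta^{-2/N},\qquad E=\beta^{1/N}\lambda\tag{3}$$
turns $H(\beta)u=Eu$ into
$$\psi''=(ix^m+\alpha x^2-\lambda)\psi.\tag{4}$$
We study (4) for all $(\alpha,\lambda)\in\mathbb C^2$.

### Sibuya's solutions

By [Si, Theorems 6.1, 19.1, 20.1], the equation $Y''=(y^m+ay^2+\mu)Y$ has a solution $Y(y;a,\mu)$ with the following properties.

**(Y1)** $Y$ is entire in $(y,a,\mu)$ and real for real arguments. The values $Y(0)$ and $Y'(0)$ have order $\gamma$ in $\mu$.

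**(Y2)** As $y\to\infty$ in a closed subsector of $|\arg y|<3\pi/N$,
$$Y=y^{-m/4}e^{-\Phi}(1+o(1)),\qquad Y'/Y=-y^{m/2}(1+o(1)),$$
locally uniformly in $(a,\mu)$. Here $\Phi=\frac2Ny^{N/2}+\cdots$ is the termwise primitive of the terms of exponent $>-1$ in the expansion of $(y^m+ay^2)^{1/2}$ at infinity.

**(Y3)** There is $K>0$ such that, as $\mu\to\infty$ in $|\arg\mu|\le\pi-\delta$, uniformly for bounded $a$,
$$\log Y(0)=K\mu^\gamma(1+o(1)),\qquad Y'(0)/Y(0)=-\mu^{1/2}(1+o(1)),$$
for a continuous branch of the logarithm.

Since the uniformity in (Y3) matters here, we recall why it holds. On $y\ge0$ we have $|y^m+\mu|\ge c_\delta(y^m+|\mu|)$ and $ay^2=o(y^m+|\mu|)$, uniformly. So the Liouville–Green approximation [O, Ch. 6] holds there with a uniform error $O(|\mu|^{-\gamma})$. It gives $Y(0)\sim\mu^{-1/4}e^J$ and $Y'(0)\sim-\mu^{1/4}e^J$, where
$$J(a,\mu)=\int_0^\infty\big(\sqrt{y^m+ay^2+\mu}-\Phi'\big)\,dy=|\mu|^\gamma J\big(a|\mu|^{2/m-1},\mu/|\mu|\big).$$
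Finally, $J(0,\mu)=K\mu^\gamma$.

The Phragmén–Lindelöf principle, applied in narrow sectors around the negative axis, now gives, uniformly for bounded $a$,
$$\log|Y(0)|\le K\operatorname{Re}\mu^\gamma+o(|\mu|^\gamma)\qquad(|\arg\mu|\le\pi).\tag{5}$$

Set
$$\varphi_j=-\frac{(4j+1)\pi}{2N},\qquad\psi_j(x)=Y\big(e^{-i\varphi_j}x;\ \alpha e^{4i\varphi_j},\ -\lambda e^{2i\varphi_j}\big).$$
Up to a constant factor, $\psi_j$ is the only solution of (4) that decays in the sector $S_j=\{|\arg x-\varphi_j|<\pi/N\}$. The positive half-axis lies in $S_0$ and the negative half-axis in $S_L$. Write
$$f_j=\psi_j(0),\qquad W_{j,l}=\psi_j\psi_l'-\psi_j'\psi_l,\qquad D=W_{0,L}.$$
These are entire functions of $(\alpha,\lambda)$. By (Y2), each $W_{j,j+1}$ is a nonzero constant. Since $\varphi_{L-j}=-\pi-\varphi_j$,
$$\psi_{L-j}(x;\alpha,\lambda)=\overline{\psi_j(-\bar x;\bar\alpha,\bar\lambda)},\qquad W_{L-j,L-l}(\alpha,\lambda)=-\overline{W_{j,l}(\bar\alpha,\bar\lambda)}.\tag{6}$$
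In particular, $D(\bar\alpha,\bar\lambda)=\overline{D(\alpha,\lambda)}$.

For $|\arg\beta|<\pi$, the two halves of the line $\beta^{1/(2N)}\mathbb R$ lie in $S_0$ and $S_L$. So the eigenvalues of $H(\beta)$ correspond under (3) to the zeros of $D(\alpha,\cdot)$, and their eigenspaces are one-dimensional.

A simple zero gives an algebraically simple eigenvalue. Indeed, differentiating (4) in $\lambda$ shows that, at a zero, $\partial_\lambda D$ is a nonzero multiple of $\int_{\mathbb R}u^2$. A Jordan chain $(H-E)v=u$ would force $\int u^2=\int v\,(H-E)u=0$.

### Angular coordinates

We write
$$\alpha=te^{i\pi A/N},\qquad\lambda=re^{i\pi B/N}.\tag{7}$$
Then $A=-2\arg\beta/\pi$, so the closed sector of Theorem 1 is $|A|\le2$. We call a function of $(\alpha,\lambda)$ **zero-free at $(A,B)$** if it is nonzero at (7) for all $t,r>0$.

### Two theorems of Shin

**(S1)** [Sh2] Let $2\le j\le L$. If $v''=((-1)^jy^m+\mu)v$ has a nonzero solution decaying on both rays $\arg y=\pm j\pi/N$, then $\mu>0$.

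Put $x=e^{i(\varphi_0+\varphi_j)/2}y$. Then (S1) says that *the zeros of $W_{0,j}(0,\cdot)$ lie on the open ray $B=2j+1-N$*. This ray is the positive axis if $j=L$, and lies in the open lower half-plane if $j<L$.

**(S2)** [Sh1] Let $a\le0$. If $v''=(y^m+ay^2+\mu)v$ has a nonzero solution decaying on both rays $\arg y=\pm2\pi/N$, then $\mu>0$.

Put $x=e^{i\varphi_1}y$. Then (S2) shows that *$W_{0,2}$ is zero-free on the segment $A=10-N$, $5-N<B<5+N$*.

## 3. Preliminary lemmas

**Lemma 1.** *If $D(\alpha,\lambda)=0$ and $\operatorname{Im}(\alpha e^{2\pi i/N})\ge0$, then $\operatorname{Im}(\lambda e^{i\pi/N})>0$. Consequently:*

1. *$D$ is zero-free on the segment $B=-1$, $-2\le A\le m$.*
2. *If $|A|\le2$ or $\alpha=0$, every zero has $\lambda\ne0$ and $|\arg\lambda|<\pi/N$.*
3. *If $|A|\le m$, no zero has $\lambda\in(-\infty,0]$.*

*Proof.* For real $x$ let $u(x)=\psi_0(e^{i\pi/(2N)}x)$ and $G=\operatorname{Im}(u'\bar u)$. Then
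$$G'=\big(x^2\operatorname{Im}(\alpha e^{2\pi i/N})-\operatorname{Im}(\lambda e^{i\pi/N})\big)|u|^2.\tag{8}$$
Since $\psi_0$ is a multiple of $\psi_L$, we have $G(-\infty)=0$. By (Y2), $u'/u\sim-ix^{m/2}$ at $+\infty$, so $G<0$ for large $x$. Thus $G$ cannot be nondecreasing, which proves the first claim. The consequences follow from this claim and its mirror image under (6). ∎

The next lemma uses the argument by which [GM] exclude real zeros.

**Lemma 2.** *If $D(\alpha,\lambda)=0$ with $t\ge0$ and $|A|\le2$, then $\psi_0$ and $\psi_L$ have no zero on the line $e^{-i\pi A/(4N)}\mathbb R$.*

*Proof.* Let $u(x)=\psi_0(e^{-i\pi A/(4N)}x)$ and $G=\operatorname{Im}(u'\bar u)$. Then $G'=(x^m\cos(\pi A/4)-c)|u|^2$ for a real constant $c$.

If $|A|<2$, then $G(\pm\infty)=0$, and $G$ first decreases strictly and then increases strictly. Hence $G<0$ on $\mathbb R$. If $A=-2$, then (8) and Lemma 1 show that $G$ decreases strictly from $G(-\infty)=0$. In both cases $u$ has no zero. The case $A=2$ follows from (6). ∎

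The following is a form of the convexity behind Bochner's tube theorem.

**Lemma 3.** *Let $f$ be entire on $\mathbb C^2$, let $P\subset\mathbb R^2$ be compact, and let $\ell$ be a real affine function of $(A,B)$. If $f$ is zero-free on $\partial P\cap\{\ell>0\}$, then it is zero-free on $P\cap\{\ell>0\}$.*

*Proof.* Let $Z=\{z\in\mathbb C^2:f(e^{\pi z_1/N},e^{\pi z_2/N})=0\}$ and $Z_P=\{z\in Z:\operatorname{Im}z\in P\}$. With $C=\max_P(A^2+B^2)$, put
$$h(z)=\ell(\operatorname{Im}z)-\epsilon\big(C+\operatorname{Re}(z_1^2+z_2^2)\big).$$
On $Z_P$ we have $h\le\ell(\operatorname{Im}z)-\epsilon|\operatorname{Re}z|^2$.

Suppose the conclusion fails. For small $\epsilon>0$, the function $h$ then has a positive maximum on $Z_P$, attained on a nonempty compact set $Z_*$. By the hypothesis, $Z_*$ lies over the interior of $P$.

Since $h$ is pluriharmonic, the maximum principle on analytic sets shows that $Z_*$ is open in $Z$. So $Z_*$ is a compact analytic subset of $\mathbb C^2$, hence a finite set of isolated points of $Z$. But the zero set of a holomorphic function of two variables has no isolated points. ∎

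**Lemma 4.** *For each $\alpha$, $D(\alpha,\cdot)\not\equiv0$. There is no continuous path in $\{D=0\}$ along which $\alpha$ stays bounded and $\lambda\to\infty$.*

*Proof.* We first show that $\arg\lambda\to0$ along any sequence of zeros with $\alpha$ bounded and $\lambda\to\infty$. This also proves the first assertion. If it fails, then by (6) we may assume that $B\to B_*\in(0,N]$. Put $\mu_j=-\lambda e^{2i\varphi_j}$.

Suppose $B_*>1$. Then $\arg\mu_0=(B-1-N)\pi/N$ and $\arg\mu_L=(B+1-N)\pi/N$ stay away from $\pm\pi$. By (Y3), $\psi_j'(0)/\psi_j(0)\sim-e^{-i\varphi_j}\mu_j^{1/2}$ for $j=0,L$. The ratio of these two quantities tends to $-1$, which contradicts $D=0$.

Now consider zeros with $B\to B_*\in[0,1]$. Take $\arg\mu_j=(N+B-1-4j)\pi/N$. Then (Y3) applies for $1\le j\le L$, and also for $j=0$ if $B_*<1$. So $f_1,\dots,f_L$ are eventually nonzero. So is $f_0$, because $\psi_0$ is a multiple of $\psi_L$. Telescoping the logarithmic derivatives at $0$ gives
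$$\sum_{j=0}^{L-1}T_j=0,\qquad T_j=\frac{W_{j,j+1}}{f_jf_{j+1}}.\tag{9}$$
By (Y3),
$$\log T_j=-2K\cos(\pi/m)\,\lambda^\gamma\big(e^{i\pi(m-1-4j)/(2m)}+o(1)\big).\tag{10}$$
The only exception is $j=0$, $B_*=1$. In that case (5) shows that the real part of the right side of (10) is still a lower bound for $\log|T_0|$.

If $0<B_*\le1$, then $|m-1-4j+B_*|<m-1+B_*\le m$ for $1\le j\le L-1$. So $T_0$ dominates all other terms, contradicting (9). This proves that $\arg\lambda\to0$.

Along a path as in the statement we therefore have $B\to0$. By (10), the terms $T_0$ and $T_{L-1}$ dominate the others, so $T_0/T_{L-1}\to-1$ by (9). A continuous logarithm of this ratio must then converge. But (10) provides a continuous logarithm asymptotic to $-4iK\cos(\frac\pi m)\cos(\frac\pi{2m})\lambda^\gamma$, which is unbounded. ∎

By a *list of zeros* we mean a finite list in which each zero occurs at most as often as its multiplicity.

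**Corollary 5.** *Any list of zeros of $D(\alpha,\cdot)$ can be continued continuously, as a list of zeros, along any compact path in the $\alpha$-plane.*

*Proof.* Local continuation follows from the Weierstrass preparation theorem and the continuity of roots of polynomials. Suppose the list has been continued over a half-open parameter interval. At the open end, the cluster set of each entry is connected and lies in the union of a discrete set and $\{\infty\}$. So each entry has a limit, and the limit is finite by Lemma 4. By Hurwitz's theorem the limits form a list of zeros. A maximal continuation therefore covers the whole path. ∎

## 4. Two Wronskians without zeros

Put
$$k=\lceil L/2\rceil,\qquad k'=L-k,\qquad\Delta=\{(A,B):0\le A\le2,\ -A/m\le B\le1\}.$$

**Proposition 6.** *$W_{0,k}$ is zero-free on $\Delta\setminus\{(0,0)\}$, and $W_{L,k}$ is zero-free on $\Delta$.*

By (6), the second statement follows once $W_{0,k'}$ is zero-free on $[-2,0]\times[-1,1]$. Since $W_{0,1}$ is a nonzero constant, there is nothing to prove for $m=3$, or for $k'$ when $m=5$.

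### 4.1. Admissible paths

We use Hille's Green transform [H, Ch. 11]. Fix $s\in[\frac12,\frac32)$ and $R>0$, and put $u(z)=\psi(Re^{-i\pi s/N}z)$. Equation (4) becomes $u''=Qu$, where
$$Q(z)=pe^{-i\tau}z^m+qe^{-i\sigma}z^2-we^{-i\eta},\qquad p,q,w>0,$$
$$\tau=(s-\tfrac12)\pi,\qquad\sigma=\frac{(4s-A)\pi}N,\qquad\eta=\frac{(2s-B)\pi}N.$$
The positive $z$-axis corresponds to a ray in $S_0$. For $j\in\{k,k'\}$ let
$$\theta=\frac{(2j-1)\pi-\tau}{m+1}\in(0,\pi).\tag{11}$$
On the ray $\arg z=-\theta$ we have $N(\arg x-\varphi_j)=\pi-\theta$, so this ray corresponds to a ray in $S_j$.

Call a path *admissible* if $\operatorname{Im}dz\le0$ and $\operatorname{Im}(Q\,dz)\ge0$ along it. The function $G=\operatorname{Im}(u'\bar u)$ satisfies
$$dG=|u|^2\operatorname{Im}(Q\,dz)-|u'|^2\operatorname{Im}dz,$$
so it is nondecreasing on admissible paths.

*If some admissible path comes from $+\infty$ along the real axis and leaves along the ray $\arg z=-\theta$, then $W_{0,j}\ne0$.* Otherwise a nonzero solution would decay at both ends. Then $G$ would tend to $0$ at both ends, although it is nondecreasing and increases strictly on the last ray.

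By (11), the term $z^m$ contributes nothing to $\operatorname{Im}(Q\,dz)$ on the ray $\arg z=-\theta$. So the whole ray, oriented outward, is admissible if
$$\pi\le\sigma+3\theta\le2\pi,\qquad0\le\eta+\theta\le\pi.\tag{12}$$

### 4.2. The case $m\ge9$

We treat two rectangles, with the following choices of $s$. The first rectangle contains $\Delta$.

| $j$ | range of $(A,B)$ | $s$ | $\tau$ |
|---|---|---|---|
| $k$ | $[0,2]\times[-2/m,1]$ | $1+1/m$ | $\pi/2+\pi/m$ |
| $k'$ | $[-2,0]\times[-1,1]$ | $1/2+2/m$ | $2\pi/m$ |

Put $d=L+1-2j$. Then $d\in\{0,1\}$ in the first row and $d\in\{1,2\}$ in the second. In both rows,
$$0<\eta\le\frac{2\pi}m\le\sigma\le\frac{4\pi}m,\qquad\theta=\frac\pi2-\frac{d\pi+\tau}{m+1}\in\Big[\frac\pi2-\frac{2\pi}m,\frac\pi2\Big).$$
Since $m\ge9$, these bounds imply (12).

On the positive axis, $\operatorname{Im}Q$ decreases from $w\sin\eta>0$ to $-\infty$. Choose $R$ so that it vanishes at $z=1$:
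$$w\sin\eta=p\sin\tau+q\sin\sigma.\tag{13}$$
Then the real axis from $+\infty$ to $1$ is admissible. We join $1$ to the ray $\arg z=-\theta$ by the segment
$$z=\frac{e^{-i\chi}}{\cos\chi+\sin\chi},\qquad0\le\chi\le\theta.$$
This segment has direction $-e^{i\pi/4}$, and $|z|\le1$ on it. It remains to show that $\operatorname{Im}(e^{i\pi/4}Q)\le0$ there.

Let $\kappa=(\cot(2\pi/m)-1)/\sqrt2>0$. The quantity
$$\sin(\pi/4-\omega)=\frac{\cot\omega-1}{\sqrt2}\,\sin\omega$$
is at least $\kappa\sin\omega$ for $\omega=\eta$, and at most $\kappa\sin\omega$ for $\omega=\sigma$ and $\omega=\tau$. By (13), it therefore suffices to prove that, on the segment,
$$\operatorname{Im}\big(e^{i(\pi/4-\sigma)}z^2\big)\le\kappa\sin\sigma,\tag{14}$$
$$\operatorname{Im}\big(e^{i(\pi/4-\tau)}z^m\big)\le\kappa\sin\tau.\tag{15}$$

*Proof of (14).* The left side is $|z|^2\sin(\pi/4-\sigma-2\chi)$. If the angle is nonnegative, this is at most $\sin(\pi/4-\sigma)\le\kappa\sin\sigma$. If the angle lies in $[-\pi,0]$, the left side is nonpositive.

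The angle can be less than $-\pi$ only if $\sigma+2\theta>5\pi/4$. There are three cases.

- If $d\ge1$, then $\sigma+2\theta\le\pi+2\pi/m<5\pi/4$.
- If $d=0$, we are in the first row and $m\equiv1\pmod4$. Then $\sigma\le2\pi/m+2\pi/N$, so $\sigma+2\theta\le\pi+\pi/m+2\pi/N$. This is less than $5\pi/4$ for $m\ge13$.
- If $d=0$ and $m=9$, then $\theta=79^\circ$ and $\sigma<73^\circ$. The angle is less than $-\pi$ only if $\sigma>67^\circ$. The left side is then at most $\sin6^\circ<0.11$, while $\kappa\sin67^\circ>0.12$.

*Proof of (15).* At $\chi=0$ the left side is $\sin(\pi/4-\tau)\le\kappa\sin\tau$. At $\chi=\theta$ it equals $-|z|^m\sin(\pi/4+\theta)<0$, by (11).

At an interior critical point we have $\operatorname{Im}(e^{i(\pi/2-\tau)}z^{m-1})=0$, that is,
$$(m-1)\chi=l\pi+\pi/2-\tau\qquad\text{for some }l\in\mathbb Z.$$
The value there is
$$(-1)^{l+1}|z|^m\sin(\pi/4+\chi)=\frac{(-1)^{l+1}}{\sqrt2}(1+\sin2\chi)^{-(m-1)/2}.$$
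So only odd $l$ matter, and for these we must show that
$$(1+\sin2\chi)^{-(m-1)/2}\le(\cot(2\pi/m)-1)\sin\tau.\tag{16}$$

For odd $l$, the condition $0<\chi<\theta$ gives $1\le l\le2j-3$. Hence
$$(m-1)\chi\ge\tfrac{3\pi}2-\tau\ge\pi-\tfrac\pi m,\qquad(m-1)(\tfrac\pi2-\chi)\ge\tfrac\pi2+d\pi+\tau\ge\pi.$$
Thus $\pi/m\le\chi\le\pi/2-\pi/m$, and the left side of (16) is at most
$$(1+\sin(2\pi/m))^{-(m-1)/2}\le(1+\sin40^\circ)^{-4}<0.14.$$
Here we used that $m\log(1+\sin(2\pi/m))$ increases with $m$, by concavity of $\log(1+\sin x)$.

In the first row of the table, the right side of (16) is at least $(\cot40^\circ-1)\cos20^\circ>0.17$. In the second row it equals $\cos(2\pi/m)-\sin(2\pi/m)$, which exceeds $0.29$ for $m\ge11$.

There remains the second row with $m=9$. Then $j=2$, $l=1$ and $\chi=28.75^\circ$. The left side of (16) is less than $0.09$ and the right side exceeds $0.12$.

This proves Proposition 6 for $m\ge9$.

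### 4.3. The cases $m=5$ and $m=7$

Only $W_{0,2}$ has to be considered. If $\eta=0$ and $0\le\sigma\le\pi$, the whole positive axis, oriented inward, is admissible. We can then use the path through the origin, provided (12) holds. This shows that $W_{0,2}$ is zero-free on two segments.

- The segment $B=1$, with $-\frac32\le A\le2$ if $m=5$, and with $-5\le A\le2$ if $m=7$. Take $s=\frac12$, so that $\eta=0$, $\theta=3\pi/(m+1)$ and $\sigma=(2-A)\pi/N$.
- The segment from $(2,1)$ to $(3,\frac32)$. Take $s=B/2$, so that $\sigma=\eta=0$ and $0\le\tau\le\pi/4$.

By (S2), $W_{0,2}$ is also zero-free on $A=3$, $-2<B<12$ if $m=5$, and on $A=1$, $-4<B<14$ if $m=7$.

For $m=5$, apply Lemma 3 to the polygon with successive vertices
$$(-\tfrac32,1),\quad(2,1),\quad(3,\tfrac32),\quad(3,-2),$$
with $\ell=B+2A/3$, which vanishes on the closing side. The polygon contains $\Delta$, and $\ell>0$ on $\Delta\setminus\{(0,0)\}$.

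For $m=7$, apply Lemma 3 to the two polygons with successive vertices
$$(-5,1),\ (1,1),\ (1,-4)\qquad\text{and}\qquad(1,-4),\ (1,1),\ (2,1),\ (3,\tfrac32).$$
In each case take $\ell$ to vanish on the closing side and to be positive inside. The closing sides pass through $(-2,-\frac32)$ and $(2,-\frac54)$ respectively. Hence $W_{0,2}$ is zero-free on $[-2,2]\times[-1,1]$.

This completes the proof of Proposition 6. ∎

## 5. An integer label, and the proof of Theorem 1

### 5.1. The label

Use the coordinates (7) on the convex set
$$\mathcal C=\{(t,r,A,B):t\ge0,\ r>0,\ (A,B)\in\Delta\},$$
and let $\Sigma\subset\mathcal C$ be the set where $D=0$.

By Proposition 6 for $t>0$, and by (S1) for $t=0$, the function $W_{L,k}$ has no zero on $\mathcal C$. For the same reasons, $W_{0,k}$ has no zero on the dense convex subset $\mathcal C'=\mathcal C\setminus\{A=B=0\}$.

Choose continuous logarithms of both functions on $\mathcal C'$. By convexity, each logarithm extends continuously to every point of $\mathcal C$ at which the function is nonzero. On $\Sigma$ we have $\psi_0=c\psi_L$ with $c\ne0$, so $W_{0,k}=cW_{L,k}\ne0$. Thus both logarithms are defined and continuous on $\Sigma$.

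At a point of $\Sigma$, the function $\psi_0$ has no zero on the ray $e^{-i\pi A/(4N)}[0,\infty)$, by Lemma 2. On this ray take the branch of $\log\psi_0$ that equals $-\frac m4\log y-\Phi+o(1)$ at infinity, where $y=e^{-i\varphi_0}x$ and $\log y$ is the principal value. Let $\Lambda_0$ be its value at $x=0$. Define $\Lambda_L$ in the same way, using $\psi_L$ on the opposite ray. Both are continuous on $\Sigma$, because (Y2) is locally uniform.

Put
$$X=\Lambda_0-\Lambda_L-\log W_{0,k}+\log W_{L,k}.$$
The identity $f_0W_{L,k}-f_LW_{0,k}=-f_kD$ gives
$$e^X=\frac{f_0W_{L,k}}{f_LW_{0,k}}=1-\frac{f_kD}{f_LW_{0,k}}.\tag{17}$$
Hence the **label** $\nu=X/(2\pi i)$ is a continuous integer-valued function on $\Sigma$.

The next lemma is Ramond's monotonicity argument [R], applied with our reference sector.

**Lemma 7.** *For $t=A=0$, the zeros of $D(0,\cdot)$ are positive and simple, and their labels are distinct.*

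*Proof.* Positivity is (S1). For any $\lambda>0$, the function $G=\operatorname{Im}(\psi_0'\bar\psi_0)$ satisfies $G'=x^m|\psi_0|^2$ and $G(+\infty)=0$. So $\psi_0$ has no zero on $[0,\infty)$. By (6), $\psi_L$ has no zero on $(-\infty,0]$. Thus the definition of $X$ makes sense for all $\lambda>0$, and gives a continuous logarithm of the quotient in (17).

If $f_0(0,\lambda)=0$, integration by parts gives
$$\operatorname{Im}\lambda\int_0^\infty|\psi_0|^2dx=\int_0^\infty x^m|\psi_0|^2dx>0.$$
Together with (S1) and (6), this shows that the zeros $z_l$ of $f_0W_{L,k}$ lie in the open upper half-plane, and the zeros $z_l'$ of $f_LW_{0,k}$ lie in the open lower half-plane.

Both products have order less than $1$. The function $f_0$ has zeros, since its order is not an integer. By Hadamard's theorem, for $\lambda>0$,
$$\operatorname{Im}X'(\lambda)=\sum_l\frac{\operatorname{Im}z_l}{|\lambda-z_l|^2}-\sum_l\frac{\operatorname{Im}z_l'}{|\lambda-z_l'|^2}>0.$$
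So distinct zeros of $D$ have distinct labels. By (17), a multiple zero of $D$ would force $X'=0$. ∎

### 5.2. Positive coupling

Let $\alpha\ge0$ and take $A=0$. By Lemma 1, every zero with $\operatorname{Im}\lambda\ge0$ lies in $\Sigma$, and so has a label. Give a zero with $\operatorname{Im}\lambda<0$ the label of its conjugate. This defines a continuous label on the whole zero set over $\alpha\ge0$.

Suppose that, for some $\alpha>0$, a list of two zeros has equal labels. Continue it to $\alpha=0$ by Corollary 5. The labels stay equal, which contradicts Lemma 7.

So all zeros are simple and have distinct labels. A non-real zero would share its label with its conjugate, so all zeros are real. By Lemma 1 they are positive.

By Corollary 5 and the implicit function theorem, the zeros form real-analytic functions $\lambda_0(\alpha)<\lambda_1(\alpha)<\cdots$ on $[0,\infty)$. Define
$$E_n(\beta)=\beta^{1/N}\lambda_n(\beta^{-2/N}).\tag{18}$$
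For $\beta>0$ these are all the eigenvalues of $H(\beta)$, in increasing order. Norm resolvent convergence as $\beta\downarrow0$ shows that there are infinitely many of them and that $E_n(\beta)\to2n+1$. So $E_n$ is the eigenvalue in (1).

### 5.3. Complex coupling

We now know that $D$ is zero-free on $A=0$, $0<|B|\le1$. By Lemma 1 it is also zero-free on $B=-1$, $0\le A\le m$, and on $B=1$, $0\le A\le2$. Apply Lemma 3 to the triangles with vertices
$$(0,0),\ (0,-1),\ (m,-1)\qquad\text{and}\qquad(0,0),\ (0,1),\ (2,1),$$
with $\ell=-B-A/m$ and $\ell=B-A/2$ respectively. Since $|B|<1$ by Lemma 1, every zero with $\alpha\ne0$ and $0\le A\le2$ satisfies
$$-A/m\le B\le A/2.\tag{19}$$
In particular, all these zeros lie in $\Sigma$ and have labels.

A list of two such zeros with equal labels could be continued along a circular arc to $A=0$, contradicting §5.2. So all zeros are simple for $0\le A\le2$. By (6), they are simple for $|A|\le2$.

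By the implicit function theorem, Corollary 5 and the monodromy theorem, each $\lambda_n$ extends holomorphically to a neighbourhood of the sector $|A|\le2$. The extensions are pairwise distinct on the sector, because the zeros are simple. They exhaust the zeros, because every zero can be continued back to $A=0$. With (18), this proves **Theorem 1(a)**.

Let $\vartheta=\arg\beta\in[0,\pi]$, so that $A=-2\vartheta/\pi$. The mirror image of (19) is $A/2\le B\le-A/m$. Since $\arg E_n=(\vartheta+\pi B)/N$, we obtain
$$0\le\arg E_n(\beta)\le\frac\vartheta N\Big(1+\frac2m\Big)=\frac\vartheta m.$$
Thus, for $0<p\le m$, the function $E_n^p$ is holomorphic in the cut plane, is positive on $(0,\infty)$, has a finite limit at $0+$, and has nonnegative imaginary part in the upper half-plane. Such a function is a complete Bernstein function [SSV, Theorem 6.2]. This proves **Theorem 1(b)**.

### 5.4. The Stieltjes representation

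By the same theorem of [SSV],
$$E_n(\beta)=2n+1+b\beta+\int_{(0,\infty)}\frac{\beta}{\beta+\xi}\,d\omega(\xi),$$
where $b\ge0$ and $\omega$ is a positive measure. Since $\lambda_n$ is holomorphic at $0$, (18) gives
$$E_n(\beta)\sim\lambda_n(0)\beta^{1/N}\qquad(\beta\to\infty,\ |\arg\beta|\le\pi).\tag{20}$$
Hence $b=0$.

The function $E_n$ is analytic up to the cut, so Stieltjes inversion gives $d\omega=\operatorname{Im}E_n(\xi e^{i\pi})\,d\xi/(\pi\xi)$. This density is real-analytic, and it is positive by Lemma 1. The substitution $\xi=1/t$ gives the first formula in (2).

Suppose the moments $a_j=\int t^j\rho_n\,dt$ are finite and equal to $(-1)^je_{n,j+1}$ for $j<M$. Then
$$F_n(\beta)-\sum_{j<M}a_j(-\beta)^j=(-\beta)^M\int_0^\infty\frac{t^M\rho_n(t)}{1+\beta t}\,dt.\tag{21}$$
Divide by $(-\beta)^M$ and let $\beta\downarrow0$. By (1) and monotone convergence, $a_M=(-1)^Me_{n,M+1}$. Induction on $M$ proves **Theorem 1(c)**. ∎

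## 6. Proof of Theorem 2

**Lemma 8.** *For each $n$ there is $C$ such that $\rho_n(t)\ge\exp(-Ct^{1/(m-2)})$ for large $t$.*

*Proof.* Put $g=t^{-1/2}$ and $E=E_n(e^{i\pi}/t)$. By the weak-coupling result quoted in §1, $E$ stays bounded as $t\to\infty$. By (3) and (Y2), the equation
$$u''=(x^2-gx^m-E)u$$
has a solution that decays at $-\infty$ and satisfies $u'/u\sim-i\sqrt g\,x^{m/2}$ at $+\infty$.

Let $q=gx^m-x^2$ and $x_1=(R/g)^{1/(m-2)}$, where $R\ge2$ will be fixed below. For $x\ge x_1$ we have $gx^m/2\le q\le gx^m$. Hence, uniformly for large $t$,
$$\int_{x_1}^\infty\Big(\big|q^{-1/4}(q^{-1/4})''\big|+|E|\,q^{-1/2}\Big)dx=O(R^{-1/2}).$$
The behaviour of $u$ at $+\infty$ identifies it with a multiple of the Liouville–Green solution asymptotic to $q^{-1/4}\exp(-i\int\sqrt q)$. By the error bounds in [O, Ch. 6], we can fix $R$ so that, for all large $t$,
$$\Big|\frac{u'(x_1)}{u(x_1)}+i\sqrt{q(x_1)}\Big|\le\tfrac12\sqrt{q(x_1)},\qquad q(x_1)=(R-1)x_1^2.$$
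Normalize $u(x_1)=1$. Then
$$\operatorname{Im}E\int_{-\infty}^{x_1}|u|^2dx=-\operatorname{Im}u'(x_1)\ge\tfrac12.$$

On $[-x_1,x_1]$ the coefficient $x^2-gx^m-E$ is $O(x_1^2)$. Gronwall's inequality gives $x_1|u|+|u'|\le e^{Cx_1^2}$ there. On $(-\infty,-x_1]$ the real part of the coefficient is at least $1$, so
$$\int_{-\infty}^{-x_1}|u|^2dx\le\operatorname{Re}(u'\bar u)(-x_1)\le e^{2Cx_1^2}.$$
Thus $\operatorname{Im}E\ge e^{-C'x_1^2}$. Since $x_1^2$ is a constant multiple of $t^{1/(m-2)}$, the lemma follows. ∎

We use two classical results; see [Sim, §§1, 5, in particular Theorem 6].

**Stieltjes' theorem.** Let $F(\beta)=\int d\omega(t)/(1+\beta t)$, where $\omega$ is a positive measure on $[0,\infty)$ with infinite support and finite moments. Then $[M-1/M]$ and $[M/M]$ converge in the cut plane, and for $\beta>0$ they bound $F$ from below and above respectively. The two limits coincide if and only if the Stieltjes moment problem is determinate. If it is indeterminate, both limits are transforms of discrete measures.

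**Krein's criterion.** Let $0\le\rho\le1$ be a density on $(0,\infty)$ with finite moments. If
$$\int_0^\infty\frac{-\log\rho(t)}{\sqrt t\,(1+t)}\,dt<\infty,$$
then its Stieltjes moment problem is indeterminate.

The convergence and the inequalities in Theorem 2 follow from (2) and Stieltjes' theorem. For $m=3$ the moment problem is determinate by [GM].

Let $m\ge5$, so that $1/(m-2)<1/2$. The function $\rho_n$ is positive and continuous. By (20), it tends to $+\infty$ as $t\downarrow0$. So by Lemma 8, the density $\min(\rho_n,1)$ satisfies Krein's criterion. Adding the measure $(\rho_n-1)_+\,dt$ to two different solutions of its moment problem shows that the problem for $\rho_n$ is also indeterminate.

The two Padé limits are therefore different, and both are transforms of discrete measures. Since $F_n$ is the transform of an absolutely continuous measure, it equals neither. ∎

## 7. Proof of Theorem 3

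We rescale so that $n\to\infty$ becomes a classical limit. Put
$$h=\frac1{2n+1},\qquad U_n(\beta)=hE_n(h^{m-2}\beta).$$
The next lemma is the familiar fact that quantum perturbation theory reduces to classical perturbation theory at $h=0$. We include a proof.

**Lemma 9.** *There are real polynomials $c_j$, independent of $n$, such that $h^{1+j(m-2)}e_{n,j}=c_j(h)$. The series*
$$U(\beta)=1+\sum_{j\ge1}c_j(0)\beta^j$$
*has positive radius of convergence, and $c_1(0)>0$.*

*Proof.* By scaling, $\mathcal E=1+\sum_j h^{1+j(m-2)}e_{n,j}g^{2j}$ is the formal eigenvalue of $-h^2\partial_y^2+y^2+igy^m$ that starts at $h(2n+1)=1$. The formal eigenfunction is $e^{-y^2/(2h)}\sum_j g^jp_j(y)$, where the $p_j$ are polynomials and $\deg p_0=n$.

Let $v\in\mathbb C((y^{-1}))[[g]]$ be $h$ times its logarithmic derivative. Write $\operatorname{Res}$ for the coefficient of $y^{-1}$. Then
$$v^2+hv'=y^2+igy^m-\mathcal E,\qquad\operatorname{Res}v=hn.$$
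The second equality holds because the derivative of $\log(1+\sum_{j\ge1}g^jp_j/p_0)$ has no residue.

Now treat $\mathcal E$ and $h$ as indeterminates. The Riccati equation has a unique solution in $\mathbb C[\mathcal E,h]((y^{-1}))[[g]]$ whose $g^0$ term starts with $-y$, since at each step of the recursion the new unknown is multiplied by $-2y$. Its residue has the form
$$\frac{\mathcal E-h}2+\sum_{j\ge1}g^jR_j(\mathcal E,h),$$
with polynomials $R_j$. So the formal eigenvalue is the solution of
$$\mathcal E+2\sum_{j\ge1}g^jR_j(\mathcal E,h)=1.\tag{22}$$
Its coefficients are therefore polynomials in $h$. They are real because the $e_{n,j}$ are real.

At $h=0$ we have $v=-y(1-\mathcal Ey^{-2}+igy^{m-2})^{1/2}$, and the left side of (22) equals $\frac1{\pi i}\oint_{|y|=2}v\,dy$. This is holomorphic near $(\mathcal E,g)=(1,0)$, so the implicit function theorem gives convergence. Finally, $R_1(\mathcal E,0)=0$ by parity, and
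$$c_1(0)=-2R_2(1,0)=\tfrac14\operatorname{Res}\big(y^{2m-3}(1-y^{-2})^{-3/2}\big)>0.\qquad∎$$

We may assume $\varepsilon\le\pi/2$. Suppose that $E_n$ extends holomorphically to $V=\{|\arg\beta|<\pi+\varepsilon\}$ for infinitely many $n$, and consider only these $n$.

On $V$ we have $|A|<3\le m$. By Lemma 1, the continuation of $\lambda_n$ omits $(-\infty,0]$. So the functions $\log U_n$ are holomorphic on $V$, with imaginary parts bounded by $2\pi$.

By (21), for $\beta>0$ and $M\ge1$,
$$\Big|U_n(\beta)-1-\sum_{1\le j<M}c_j(h)\beta^j\Big|\le|c_M(h)|\,\beta^M.$$
Let $n\to\infty$ and then $M\to\infty$. By Lemma 9, $U_n(\beta)\to U(\beta)$ for small $\beta>0$. By Vitali's theorem, $\log U_n$ converges locally uniformly on $V$. So $U$ extends holomorphically to $V$.

Near $0$, the function $U$ is given by a power series in $\beta$. Hence $U(\xi e^{i\pi})=U(\xi e^{-i\pi})$ for small $\xi>0$. Both sides are real-analytic in $\xi$, so the equality holds for all $\xi>0$. Thus $U$ defines an entire function.

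By Theorem 1(b), this entire function takes its values in the sector $|\arg z|\le\pi/m$. By Liouville's theorem it is constant. This contradicts $c_1(0)>0$, and proves the first assertion of Theorem 3.

Finally, suppose $E_n$ does not extend holomorphically to $V$. By the monodromy theorem, its continuation fails along some path in $V$. At the first point of failure, $\lambda_n$ has a finite limit, by Lemma 4 and the argument of Corollary 5. By the Weierstrass preparation theorem, this point is an algebraic branch point, and the limit is a multiple zero of $D$. By §5.3, the point satisfies $|\arg\beta|>\pi$. ∎

## References

[A] G. Álvarez, *Bender–Wu branch points in the cubic oscillator*, J. Phys. A 28 (1995), 4589.

[C] E. Caliceti, *Distributional Borel summability of odd anharmonic oscillators*, J. Phys. A 33 (2000), 3753; arXiv:math-ph/9910001.

[CGM] E. Caliceti, S. Graffi, M. Maioli, *Perturbation theory of odd anharmonic oscillators*, Commun. Math. Phys. 75 (1980), 51–66.

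[DDT] P. Dorey, C. Dunning, R. Tateo, *Spectral equivalences, Bethe ansatz equations, and reality properties in PT-symmetric quantum mechanics*, J. Phys. A 34 (2001), 5679.

[DT] E. Delabaere, D. T. Trinh, *Spectral analysis of the complex cubic oscillator*, J. Phys. A 33 (2000), 8771.

[EG] A. Eremenko, A. Gabrielov, *Singular perturbation of polynomial potentials with applications to PT-symmetric families*, Moscow Math. J. 11 (2011).

[GG] S. Graffi, V. Grecchi, *Borel summability and indeterminacy of the Stieltjes moment problem: application to the anharmonic oscillators*, J. Math. Phys. 19 (1978), 1002.

[GiG] R. Giachetti, V. Grecchi, *Level crossings in a PT-symmetric double well*, J. Phys. A 49 (2016).

[GM] V. Grecchi, A. Martinez, *The spectrum of the cubic oscillator*, Commun. Math. Phys. 319 (2013), 479; arXiv:1201.2797.

[H] E. Hille, *Ordinary Differential Equations in the Complex Domain*, Wiley, 1976.

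[LM] J.-J. Loeffel, A. Martin, *Propriétés analytiques des niveaux de l'oscillateur anharmonique et convergence des approximants de Padé*, CERN preprint, 1970.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[R] T. Ramond, *Odd PT-symmetric oscillators: counting and reality of the spectrum through cross-ratios*, arXiv:2612.06010.

[Sh1] K. C. Shin, *On the reality of the eigenvalues for a class of PT-symmetric oscillators*, Commun. Math. Phys. 229 (2002), 543; arXiv:math-ph/0201013.

[Sh2] K. C. Shin, *The potential $(iz)^m$ generates real eigenvalues only, under symmetric rapid decay boundary conditions*, J. Math. Phys. 46 (2005), 082110; arXiv:hep-ph/0207251.

[Sh3] K. C. Shin, *Anharmonic oscillators in the complex plane, PT-symmetry, and real eigenvalues*, arXiv:1008.0905.

[Si] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient*, North-Holland, 1975.

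[Sim] B. Simon, *The classical moment problem as a self-adjoint finite difference operator*, Adv. Math. 137 (1998), 82; arXiv:math-ph/9906008.

[SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., de Gruyter, 2012.

[T] D. T. Trinh, *On the simpleness of zeros of Stokes multipliers*, J. Differential Equations 223 (2006).
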